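\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.1em,topsep=0.3em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\claimdone}{\hfill$\blacksquare$\medskip}

\title{\bfseries\boldmath Every fork-free graph has a local perfect division\\
and is $(\frac14+o(1))\omega^2$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{perfect division} of a vertex-weighted graph deletes a perfect induced subgraph so that the maximum weight of a clique decreases. Liu, Sun, Wang, Wu, and Zeng proved that every weighted fork-free graph has one, and deduced the bound $\chi\le\binom{\omega+1}{2}$. In this paper, we strengthen both conclusions. We find a division that decreases the maximum weight of a clique through \emph{each} remaining vertex, and that stays a perfect division when the weights are multiplied by arbitrary factors in $[1,2)$. We also show that line graphs are the only obstacle to a division that works for all weights at once. Finally, we halve the leading term of the chromatic bound: every fork-free graph satisfies $\chi\le(\frac14+o(1))\omega^2$.
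\end{abstract}

\section{Introduction}

Graphs are finite and simple, and multigraphs are finite and loopless. A \emph{line graph} is the line graph of a multigraph. We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic, clique, and independence numbers of $G$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. It is \emph{perfect} if $\chi=\omega$ in all its induced subgraphs. A \emph{hole} is an induced cycle on at least four vertices, and an \emph{antihole} is an induced subgraph whose complement is such a cycle.

\begin{theorem}[Chudnovsky--Robertson--Seymour--Thomas~\cite{CRST}]\label{thm:spgt}
The perfect graphs are exactly the graphs with neither an odd hole nor an odd antihole.
\end{theorem}

For larger hereditary classes, one asks how well $\chi$ can be bounded in terms of $\omega$; see Gy\'arf\'as~\cite{Gya}. The \emph{claw} is $K_{1,3}$. A greedy coloring shows that claw-free graphs satisfy $\chi\le R(3,\omega)$, and the Ramsey number $R(3,t)$ has order $t^2/\log t$~\cite{AKS,Kim}. The \emph{fork} is the five-vertex tree obtained by subdividing an edge of the claw. Kierstead and Penrice~\cite{KP} bounded $\chi$ by a function of $\omega$ for fork-free graphs, and Liu, Schroeder, Wang, and Yu~\cite{LSWY} obtained $\chi\le7\omega^2$.

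A \emph{weight function} on $G$ is a map $h\colon V(G)\to\mathbb R_{>0}$. Let $h(K)=\sum_{v\in K}h(v)$, and let $\omega_h(G)$ be the largest weight of a clique. An \emph{$h$-perfect division} is a partition $(A,B)$ of $V(G)$ with $G[A]$ perfect and $\omega_h(G[B])<\omega_h(G)$. A graph is \emph{perfectly weight divisible} if each of its induced subgraphs with an edge has an $h$-perfect division for each integral $h$. The case $h=1$ was introduced by Ho\`ang~\cite{Hoang}, and the weighted notion by Chudnovsky and Sivaraman~\cite{CSi}.

Sivaraman conjectured that fork-free graphs have such divisions for $h=1$; see~\cite{KKS}. Special cases were settled in~\cite{KKS,WuXu}, and Xu and Zhuang~\cite{XZ} reduced the weighted problem to claw-free graphs. The conjecture was then proved in the following form.

\begin{theorem}[Liu--Sun--Wang--Wu--Zeng~\cite{LSWWZ}]\label{thm:old}
Fork-free graphs are perfectly weight divisible. Consequently, they satisfy $\chi\le\binom{\omega+1}{2}$.
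\end{theorem}

Independently, Wang and Xia~\cite{WX} proved $\chi\le2\binom{\omega+1}{2}$. To our knowledge, Theorem~\ref{thm:old} gives the best previous upper bound for general fork-free graphs.

An $h$-perfect division concerns only the heaviest cliques of the whole graph, and only one weight function. Our first result relaxes both restrictions. Let $\omega_h(G,v)$ be the largest weight of a clique of $G$ containing $v$.

\begin{theorem}\label{thm:main}
Let $G$ be a nonempty fork-free graph with a weight function $h$. Then $V(G)$ has a partition $(A,B)$ such that $G[A]$ is perfect and
\begin{enumerate}
\item $\omega_h(G[B],v)<\omega_h(G,v)$ for every $v\in B$;
\item $\omega_g(G[B])<\omega_g(G)$ for every weight function $g$ with $h(v)\le g(v)<2h(v)$ for all $v$.
\end{enumerate}
\end{theorem}

Each of (i) and (ii) implies Theorem~\ref{thm:old}. We call a division satisfying (i) \emph{local}. The strongest possible form of (ii) would allow every $g$, which amounts to asking that $A$ meet every maximal clique. This is false for the line graph of $K_9$ (Proposition~\ref{prop:limits}). Every failure comes from a line graph.

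\begin{theorem}\label{thm:all}
Let $G$ be a fork-free graph. Every nonempty induced subgraph of $G$ has a perfect induced subgraph meeting all its maximal cliques if and only if this holds for the nonempty induced subgraphs of $G$ that are line graphs.
\end{theorem}

Repeated perfect division spends up to $\omega$ colors to lower the clique number by one, which leads to $\omega^2/2$. Our last result shows that asymptotically half as many colors suffice.

\begin{theorem}\label{thm:chi}
As $\omega\to\infty$, every fork-free graph $G$ with clique number $\omega$ satisfies
\[
\chi(G)\le\frac{\omega^2}{4}+O\!\left(\frac{\omega^2\log\log\omega}{\log\omega}\right).
\]
\end{theorem}

The main step toward Theorem~\ref{thm:chi} is Lemma~\ref{lem:exchange}. In a $(K_2\cup2K_1)$-free graph, it finds a clique, of size $t$ say, whose one-vertex exchanges determine at most $t(\omega+1-t)$ color classes covering all but $4\omega^2$ vertices.

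Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:prime} studies prime fork-free graphs that contain a claw, and Section~\ref{sec:claw} constructs perfect transversals in claw-free graphs. Section~\ref{sec:color} colors $(K_2\cup2K_1)$-free graphs. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:end} discusses their limits. The proof of Theorem~\ref{thm:chi} does not use Section~\ref{sec:claw}.

\section{Perfect transversals and preliminary results}\label{sec:prelim}

We write $u\sim v$ if $u$ and $v$ are adjacent. Let $N(v)$ be the neighborhood of $v$, and put $M(v)=V(G)\setminus(N(v)\cup\{v\})$. A vertex outside a set $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anticomplete} to $X$ if it is adjacent to none of $X$, and \emph{mixed} on $X$ otherwise. A \emph{triad} is an independent set of size three.

A set $X$ with $1<|X|<|V(G)|$ is \emph{homogeneous} if no vertex is mixed on it. A graph without homogeneous sets is \emph{prime}. A prime graph on at least three vertices is connected, and so is its complement. To \emph{substitute} a nonempty graph for a vertex $v$ is to replace $v$ by that graph and join all its vertices to $N(v)$. The new vertex set is the \emph{bag} of $v$. A \emph{blow-up} is obtained by substituting a clique for each vertex.

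A set $A\subseteq V(G)$ is \emph{perfect} if $G[A]$ is perfect. A \emph{perfect transversal} of a family $\cK$ of cliques is a perfect set meeting every member of $\cK$. For $Y\subseteq V(G)$, put $\cK[Y]=\{K\in\cK:K\subseteq Y\}$.

Complete multipartite graphs, graphs covered by two cliques, and line graphs of bipartite multigraphs are perfect. Substitution preserves perfection~\cite{Lov}. We also use the following facts, both of which appear in~\cite{LSWWZ}.

\begin{observation}\label{obs:perfect}
Let $G$ be a graph.
\begin{enumerate}
\item Let $A_1,A_2$ be disjoint perfect sets, and let $Q_i\subseteq A_i$ be possibly empty cliques. If the edges between $A_1$ and $A_2$ are exactly all pairs between $Q_1$ and $Q_2$, then $A_1\cup A_2$ is perfect. In particular, a perfect set stays perfect when we add a vertex whose neighbors in it form a clique.
\item If $M(v)$ is perfect, then $M(v)\cup\{v\}$ is a perfect set meeting every maximal clique.
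\end{enumerate}
\end{observation}

\begin{proof}
For (i), consider an induced subgraph of $G[A_1\cup A_2]$ with clique number $k$. Color its two parts with $k$ colors, and permute the colors on one part so that its vertices in $Q_1\cup Q_2$ get distinct colors. For (ii), the set is perfect by (i), and a clique avoiding it can be extended by $v$.
\end{proof}

For the chromatic bound we need two more results.

\begin{theorem}[Chudnovsky--Seymour~\cite{CS6}]\label{thm:2omega}
A connected claw-free graph containing a triad satisfies $\chi\le2\omega$.
\end{theorem}

\begin{theorem}[Ajtai--Koml\'os--Szemer\'edi~\cite{AKS}; see also Shearer~\cite{Sh83}]\label{thm:aks}
There is $c_0\in(0,1]$ such that, for $d\ge2$, every triangle-free graph with $N$ vertices and average degree at most $d$ has $\alpha\ge c_0N(\ln d)/d$. Moreover, $R(3,t)=O(t^2/\log t)$.
\end{theorem}

\section{The structure of prime fork-free graphs}\label{sec:prime}

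Throughout this section, $G$ is prime and fork-free. Lozin and Milani\v c~\cite{LM} showed that claws are strongly restricted in such graphs, and Xu and Zhuang~\cite{XZ} excluded claws from minimal counterexamples to Theorem~\ref{thm:old}. We need a statement of this kind that assumes only primeness and is also suitable for coloring.

\begin{observation}\label{obs:fork}
If $p,q$ are distinct nonadjacent vertices, then no common neighbor of $p$ and $q$ is mixed on a connected subset of $M(p)\cap M(q)$.
\end{observation}

\begin{proof}
Such a common neighbor $z$ would be mixed on an edge $ab$ of the subset, and $\{z,p,q,a,b\}$ would induce a fork.
\end{proof}

\subsection{Independent sets}

\begin{lemma}\label{lem:triad}
For every triad $\{a,p,q\}$, some neighbor of $a$ is nonadjacent to $p$ or to $q$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices of $M(a)$ that are complete to $N(a)$, and suppose that $p,q\in W$. Let $X$ be the component of the complement of $G[W]$ containing $p$ and $q$. Some vertex $u$ is mixed on $X$, so there are nonadjacent $x,x'\in X$ with $u\sim x$ and $u\nsim x'$. No vertex of $\{a\}\cup N(a)\cup(W\setminus X)$ is mixed on $X$. Hence $u\in M(a)\setminus W$, and $u$ has a nonneighbor $v\in N(a)$. Now $\{v,a,x',x,u\}$ induces a fork, a contradiction.
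\end{proof}

\begin{lemma}\label{lem:line}
Let $T$ be a triad that has a common neighbor and is not a maximal independent set. Then $T$ lies in an independent set $S$ such that every vertex outside $S$ has at most one nonneighbor in $S$.
\end{lemma}

\begin{proof}
We start with a claim.

\begin{claim}\label{cl:far}
Let $I$ be an independent set with $|I|\ge3$, let $u$ be complete to $I$, and let $a$ be anticomplete to $I\cup\{u\}$. Then each neighbor of $a$ has at most one nonneighbor in $I$.
\end{claim}

Let $X$ be the component containing $a$ of the subgraph induced by the vertices anticomplete to $I$. By Observation~\ref{obs:fork}, $u$ is anticomplete to $X$. Let $v\notin X$ have a neighbor $a'\in X$. Then $v\notin I\cup\{u\}$, and $v$ has a neighbor $s\in I$. Since $u$ is mixed on the path $sva'$, Observation~\ref{obs:fork} shows that $v$ has at most one nonneighbor in $I$. Thus $v$ has two neighbors in $I$, and the same observation makes $v$ complete to $X$. So no vertex is mixed on $X$, and $X=\{a\}$. The claim follows.\claimdone

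Call a vertex \emph{exact} for an independent set if it lies outside the set and has exactly one nonneighbor in it. We first find an independent set properly containing $T$ that has an exact vertex. Let $S_0\supseteq T$ be a maximal independent set, and let $z$ be complete to $T$. If $z$ has a nonneighbor $a\in S_0$, take $T\cup\{a\}$. Otherwise, the set $Z$ of vertices complete to $S_0$ is nonempty. As the complement of $G$ is connected, some $z'\in Z$ has a nonneighbor $w\notin Z$. Then $w\notin S_0$, so $w$ has a neighbor $s\in S_0$. Since $z'$ is mixed on $\{s,w\}$, Observation~\ref{obs:fork} shows that $w$ is exact for $S_0$.

Among the independent sets that properly contain $T$ and have an exact vertex, choose an inclusion-maximal one $S$. Let $L$ be the set of vertices outside $S$ with at least two nonneighbors in $S$. We show that $L=\emptyset$.

Call a vertex of $S$ \emph{marked} if it is nonadjacent to an exact vertex. If $a$ is marked, then Claim~\ref{cl:far} with $I=S\setminus\{a\}$ shows that $a$ has no neighbor in $L$. Fix a marked vertex $a$ and an exact vertex $u\nsim a$. For distinct $p,q\in S\setminus\{a\}$, Lemma~\ref{lem:triad} gives a neighbor of $a$ that misses $p$ or $q$. This neighbor is exact, so $p$ or $q$ is marked. Hence there is $s\in S$ such that all of $S\setminus\{s\}$ is marked. There are no edges between $L$ and $S\setminus\{s\}$.

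Suppose that some $w\in L$ is nonadjacent to $s$. Then $S\cup\{w\}$ is independent, so by the choice of $S$ no exact vertex is adjacent to $w$. Apply Claim~\ref{cl:far} to $S\setminus\{a\}$, $u$, and $w$. Every neighbor of $w$ has two neighbors in $S$, so it is not in $L$. As it is not exact, it is complete to $S$. This contradicts Lemma~\ref{lem:triad}.

Thus $L\cup\{s\}$ is connected. Every vertex outside $S\cup L$ has two neighbors in $S\setminus\{s\}$, because $|S|\ge4$. By Observation~\ref{obs:fork}, no vertex is mixed on $L\cup\{s\}$. Since $G$ is prime, $L=\emptyset$.
\end{proof}

\subsection{Classes of triads}

Two triads are \emph{consecutive} if they share exactly two vertices. A \emph{class} is an equivalence class of triads under the equivalence relation generated by consecutiveness. A \emph{tie} of a class $\cT$ is an edge $ab$ such that $\{a,p,q\},\{b,p,q\}\in\cT$ for some $p,q$. Thus the edge of any induced $K_2\cup2K_1$ is a tie of some class.

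\begin{lemma}\label{lem:class}
Let $\cT$ be a class with a tie. Let $B$ be the union of its triads, and let $W$ be the set of ends of its ties.
\begin{enumerate}
\item If $z$ is complete to $T\in\cT$, then $T$ is a maximal independent set and $z$ is complete to $B$.
\item Every triad meeting $W$ belongs to $\cT$.
\item $W$ is the set of nonisolated vertices of $G[B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $T$ is not maximal, take $S$ from Lemma~\ref{lem:line}. A triad with two vertices in $S$ lies in $S$. Hence $B\subseteq S$, which is impossible because $\cT$ has a tie. So $T$ is maximal. If $T=\{a,p,q\}$ and $\{b,p,q\}$ is a consecutive triad, then $b\sim a$, and Observation~\ref{obs:fork} gives $z\sim b$. Repeating this along consecutive triads proves (i).

(ii) Let $\{a,p,q\},\{b,p,q\}\in\cT$ with $a\sim b$, and suppose that $\{a,x,y\}$ is a triad outside $\cT$. Then $\{x,y\}\cap\{p,q\}=\emptyset$. Both $x$ and $y$ are complete to $\{p,q\}$: if, say, $x\nsim p$, then $\{a,p,x\}$ would link the two classes. By Observation~\ref{obs:fork}, $b$ is nonadjacent to $x$ and $y$. Hence $\{b,x,y\}$ is also a triad outside $\cT$, and the roles of $a$ and $b$ are symmetric. Some vertex $w$ is mixed on $\{a,b\}$; say $w\sim b$ and $w\nsim a$. By Observation~\ref{obs:fork}, we may assume that $w\nsim p$ and $w\nsim x$. The triads $\{a,p,q\}$, $\{a,p,w\}$, $\{a,w,x\}$, $\{a,x,y\}$ then lie in one class, a contradiction.

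(iii) Each vertex of $W$ has a neighbor in $B$. Let $c\in B\setminus W$. Some $T\in\cT$ contains $c$, and so contains no neighbor of $c$. This last property passes from any $\{a,p,q\}\in\cT$ to a consecutive triad $\{b,p,q\}$. Indeed, if $c\sim b$, then $\{c,p,q\}$ is a triad of $\cT$ and $cb$ is a tie. Therefore $c$ has no neighbor in $B$.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $G$ be a prime fork-free graph containing a claw. Then $M(v)$ is perfect for some vertex $v$. Moreover, there are disjoint sets $W_1,\ldots,W_m\subseteq V(G)$, with $m\ge0$, such that
\begin{enumerate}
\item $G-\bigcup_iW_i$ is $(K_2\cup2K_1)$-free;
\item every triad contained in $\bigcup_iW_i$ is contained in a single $W_i$;
\item every component of every $G[W_i]$ is covered by two cliques, or is claw-free and contains a triad.
\end{enumerate}
\end{theorem}

\begin{proof}
List the classes that have a tie, and let $W_i$ be the set of ends of the ties of the $i$th class. Then (i) is immediate, and Lemma~\ref{lem:class}(ii) gives disjointness and (ii). If $m=0$, then every $G[M(v)]$ is $(K_2\cup K_1)$-free, hence complete multipartite, and we are done. So fix a class $\cT$ with a tie, and define $B$ and $W$ as in Lemma~\ref{lem:class}.

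A triad in $W$ belongs to $\cT$, so its common neighbors are complete to $B$ and lie outside $B$. Thus $G[W]$ is claw-free. It follows that $B\ne V(G)$, since otherwise Lemma~\ref{lem:class}(iii) would give $W=V(G)$.

A vertex outside $B$ has at most one nonneighbor in each triad of $\cT$, as otherwise it would lie in a triad of $\cT$. Suppose that a triad of $\cT$ extends to an independent set of size four. All four triples of this set are in $\cT$, so a vertex outside $B$ is complete to one of them, contrary to Lemma~\ref{lem:class}(i). Hence $a\sim b$ whenever $\{a,p,q\}$ and $\{b,p,q\}$ are consecutive triads of $\cT$.

Let $D$ be the vertex set of a component of $G[W]$. By Lemma~\ref{lem:class}(iii), $D$ is a component of $G[B]$ with $|D|\ge2$. Choose $u$ mixed on $D$. Then $u\notin B$.

\begin{claim}\label{cl:one}
Every triad of $\cT$ contains exactly one nonneighbor of $u$, and this vertex lies in $D$.
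\end{claim}

The assertion holds for a triad of $\cT$ through a nonneighbor of $u$ in $D$. Suppose that it holds for $\{a,p,q\}$, and let $\{b,p,q\}$ be consecutive. If the nonneighbor is $p$ or $q$, it also serves for $\{b,p,q\}$. If it is $a$, then $b\in D$ because $b\sim a$, and $u\nsim b$ by Observation~\ref{obs:fork}. The claim follows.\claimdone

Let $v\in D$ be adjacent to $u$. If $x,y\in M(v)$ are nonadjacent, then $\{v,x,y\}\in\cT$ by Lemma~\ref{lem:class}(ii), so exactly one of $x,y$ is adjacent to $u$. Hence $M(v)\cap N(u)$ and $M(v)\setminus N(u)$ are cliques, and $M(v)$ is perfect.

It remains to prove (iii) for $D$. If $D=B$, then $G[D]$ is claw-free and contains a triad. Otherwise, take $c\in B\setminus D$. This vertex is anticomplete to $D$, and $c\sim u$ by Claim~\ref{cl:one}. For nonadjacent $x,y\in D$, the triad $\{c,x,y\}$ belongs to $\cT$, so again exactly one of $x,y$ is adjacent to $u$. Hence two cliques cover $D$.
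\end{proof}

\section{Perfect transversals for claw-free graphs}\label{sec:claw}

This section follows the plan of~\cite{LSWWZ}: exclude clique cutsets, apply the structure theorem for claw-free graphs, and use a maximum cut for the line-graph part. The difference is that our reduction to line graphs holds for an arbitrary family of maximal cliques.

\subsection{The structure theorem}

Label the icosahedron $T_0$ by $v_0,\ldots,v_{11}$ as follows. Among $v_1,\ldots,v_{10}$, two vertices are adjacent if their indices differ by $\pm1$ or $\pm2$ modulo $10$. The neighbors of $v_0$ are those with odd index, and the neighbors of $v_{11}$ are those with even index. A graph is \emph{icosahedral} if it is a blow-up of $T_0$ or of $T_0-v_{11}$, or if it arises from a blow-up of $T_0-\{v_{10},v_{11}\}$ by adding any edges between the bags of $v_1,v_4$ and between the bags of $v_6,v_9$.

We call $G$ a \emph{composition} if there are a multigraph $R$, a partition $(V_e:e\in E(R))$ of $V(G)$, and nonempty cliques $A_e^r,A_e^s\subseteq V_e$ for each edge $e=rs$, with the following properties.
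\begin{enumerate}[label=\textup{(C\arabic*)}]
\item For $e\ne f$, vertices $x\in V_e$ and $y\in V_f$ are adjacent exactly when $x\in A_e^r$ and $y\in A_f^r$ for a common end $r$. Thus each \emph{hub} $H_r=\bigcup_{e\ni r}A_e^r$ is a clique.
\item For each $e=rs$, either $|V_e|=1$, and $e$ is called a \emph{spot}, or $A_e^r\cap A_e^s=\emptyset$.
\item If $e=rs$ is not a spot, then the neighbors of any $x\in A_e^r$ in $V_e\setminus A_e^r$ form a clique.
\item If $e=rs$ is not a spot, then there is a perfect set $P_e$ with $A_e^s\subseteq P_e\subseteq V_e\setminus A_e^r$ that meets every maximal clique of $G[V_e]$ not contained in $A_e^r$.
\end{enumerate}
Conditions (C3) and (C4) are required for both orders of $r$ and $s$.

\begin{theorem}[Chudnovsky--Seymour~\cite{CS5}; Liu--Sun--Wang--Wu--Zeng~\cite{LSWWZ}]\label{thm:structure}
Let $G$ be a connected claw-free graph with no clique cutset, in which no neighborhood $N(v)$ is a clique. Then $M(v)$ is perfect for every $v$, or $G$ is icosahedral, or $G$ is a composition.
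\end{theorem}

This is \cite[Theorem~3.2]{LSWWZ}, restated using the properties of its outcomes. For unions of three cliques, $M(v)$ is covered by two cliques. For thickenings of long circular interval or antiprismatic trigraphs, $M(v)$ is perfect by \cite[Lemmas~4.3 and~4.4]{LSWWZ}. In the composition outcome, (C3) holds because a piece together with its markers is claw-free. Property (C4) follows from \cite[Lemmas~5.1--5.5]{LSWWZ}: take $P_e=V_e\setminus A_e^r$ for types $\mathcal Z_1,\ldots,\mathcal Z_4$, and $P_e=C\cup A_e^s$ for type $\mathcal Z_5$, with $C$ as in Lemma~5.5 there.

The sets in the next proof are those of \cite[Lemma~4.5]{LSWWZ}. We check that they meet all maximal cliques.

\begin{lemma}\label{lem:ico}
Every icosahedral graph has a perfect set meeting all its maximal cliques.
\end{lemma}

\begin{proof}
In the first two cases, take the bags of the independent sets $\{v_0,v_2,v_6\}$ and $\{v_1,v_4,v_8\}$. The other vertices of $T_0$ form the independent sets $\{v_3,v_7,v_{10}\}$ and $\{v_5,v_9,v_{11}\}$. They contain no maximal clique, since all maximal cliques of $T_0$ and $T_0-v_{11}$ are triangles. In the third case, take the bags of $\{v_0,v_4,v_8\}$ and $\{v_2,v_5,v_9\}$. A clique avoiding them lies in the bags of $v_1,v_3$ or of $v_6,v_7$, and extends into the bag of $v_0$ or $v_5$, respectively. Each chosen set induces a blow-up of a bipartite graph.
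\end{proof}

\subsection{Reduction to line graphs}

\begin{theorem}\label{thm:transfer}
Let $\cK$ be a family of maximal cliques of a nonempty claw-free graph $G$. If $\cK[Y]$ has a perfect transversal whenever $G[Y]$ is a line graph, then $\cK$ has a perfect transversal.
\end{theorem}

\begin{proof}
Take a counterexample with $|V(G)|$ minimum. For each proper subset $Y$ of $V(G)$, the family $\cK[Y]$ has a perfect transversal contained in $Y$. Hence $G$ is connected. Every vertex $v$ lies in an odd hole or an odd antihole; otherwise, by Theorem~\ref{thm:spgt}, we could add $v$ to a perfect transversal of $\cK[V(G)\setminus\{v\}]$. In particular, no $N(v)$ is a clique.

\begin{claim}
$G$ has no clique cutset.
\end{claim}

We adapt arguments from \cite[Lemma~2.4]{LSWWZ}; see also~\cite{HXZ}. Let $X$ be an inclusion-minimal clique cutset, and split $V(G)\setminus X$ into nonempty sets $V_1,V_2$ with no edges between them. For $x\in X$, put $N_i(x)=N(x)\cap V_i$. These sets are nonempty by minimality, and so they are cliques by claw-freeness. For distinct $x,y\in X$, excluding a claw centered at $x$ gives
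\begin{equation}\label{eq:nested}
N_1(x)\subseteq N_1(y)\quad\text{or}\quad N_2(x)\subseteq N_2(y).
\end{equation}
Let $C$ be an odd hole or odd antihole meeting $X$. As $C$ has no clique cutset, we may assume that it lies in $X\cup V_2$.

Suppose that $C$ is an antihole $u_0,\ldots,u_k$, where $k\ge6$ is even, cyclically consecutive vertices are nonadjacent, and $u_0\in X$. Then $u_1,u_k\in V_2$. The vertices $u_2,\ldots,u_{k-1}$ alternate between the cliques $X$ and $N_2(u_0)$. By symmetry, $u_2\in X$ and $u_{k-1}\in V_2$. But then the clique $N_2(u_2)$ contains the nonadjacent vertices $u_{k-1},u_k$.

So $C$ is an odd hole. Each of its vertices in $X$ has one neighbor on $C$ in $X$ and the other in $V_2$. Hence $C$ contains an induced path $pxyq$ with $x,y\in X$ and $p,q\in V_2$. By \eqref{eq:nested}, $N_1(x)=N_1(y)$; call this clique $Q$. Let $z\in X\setminus\{x,y\}$. The clique $N_2(z)$ misses $p$ or $q$, so \eqref{eq:nested} gives $Q\subseteq N_1(z)$. If this inclusion is strict, then \eqref{eq:nested} gives $N_2(z)\subseteq N_2(x)\cap N_2(y)$, and any vertex of $N_2(z)$ is the center of a claw with leaves $z,p,q$. Therefore $N_1(z)=Q$ for all $z\in X$.

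Let $A$ be the union of perfect transversals of $\cK[V_1]$ and $\cK[X\cup V_2]$, chosen inside these two sets. By Observation~\ref{obs:perfect}(i), $A$ is perfect. The only member of $\cK$ that it can miss is $Q\cup X$. In that case, the neighbors of $x$ in $A$ lie in the clique $N_2(x)$, so $A\cup\{x\}$ is a perfect transversal of $\cK$. This contradiction proves the claim.\claimdone

By Theorem~\ref{thm:structure}, Observation~\ref{obs:perfect}(ii), and Lemma~\ref{lem:ico}, $G$ is a composition. Let $Y$ be the union of the sets $V_e$ over all spots. Then $G[Y]$ is a line graph. Start with a perfect transversal of $\cK[Y]$ contained in $Y$. Order the ends $r,s$ of each non-spot edge $e$ arbitrarily, and add the sets $P_e$ from (C4) one at a time. The edges from $P_e$ to the vertices chosen earlier are exactly all pairs between $A_e^s$ and the earlier vertices in $H_s$. Hence the union is perfect by Observation~\ref{obs:perfect}(i). Extend it to an inclusion-maximal perfect set $A$.

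For $x\in H_r$, the set $N(x)\setminus H_r$ is a clique. Indeed, it lies in the other hub containing $x$ if $x\in Y$, and otherwise (C3) applies. By the maximality of $A$ and Observation~\ref{obs:perfect}(i), $A$ meets every nonempty hub.

Suppose that $K\in\cK$ misses $A$. Then $K\not\subseteq Y$, so $K$ meets $V_e$ for a non-spot edge $e=rs$, with the ends in their chosen order. If $K\subseteq V_e$, then $K\subseteq A_e^r$ by (C4). Otherwise, since $K$ avoids $A_e^s$, condition (C1) gives $K\cap V_e\subseteq A_e^r$ and $K\setminus V_e\subseteq H_r$. In both cases $K\subseteq H_r$. As $K$ is maximal, $K=H_r$, a contradiction.
\end{proof}

\subsection{Relevant cliques}

Let $h$ be a weight function. A nonempty clique $K$ is \emph{relevant} if at least one of the following holds.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item For some $v\in K$, every clique $L$ containing $v$ satisfies $h(L\setminus K)\le h(K\setminus L)$.
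\item Every clique $L\ne K$ satisfies $h(L\setminus K)<2h(K\setminus L)$.
\end{enumerate}
A relevant clique is maximal, and it stays relevant in every induced subgraph containing it.

\begin{lemma}\label{lem:cut}
The relevant cliques of a weighted line graph have a perfect transversal.
\end{lemma}

\begin{proof}
Consider the line graph of a multigraph $R$, and let $F\subseteq E(R)$ be a cut of maximum weight. The edges of $F$ form a bipartite multigraph, so $F$ is a perfect set. Let $\delta(a)$ be the set of edges at a vertex $a$ of $R$. Moving $a$ across the cut shows that $h(\delta(a)\cap F)\ge h(\delta(a)\setminus F)$. In particular, $F$ meets every nonempty $\delta(a)$.

Let $K$ be a maximal clique missing $F$, and put $w=h(K)$. The edges of $K$ pairwise meet but have no common end, so they lie on the three sides of a triangle. For a vertex $a$ of this triangle, put $w_a=h(K\setminus\delta(a))$. The three numbers $w_a$ are positive and sum to $w$, and
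\[
h(\delta(a)\setminus K)\ge h(\delta(a)\cap F)\ge h(\delta(a)\cap K)=w-w_a.
\]
Some $a$ has $w_a\le w/3$, and then $L=\delta(a)$ violates (R2). Every edge $v\in K$ has an end $a$ with $w_a<w/2$, and then $L=\delta(a)$ violates (R1) for $v$. Hence $K$ is not relevant.
\end{proof}

\section{\boldmath Coloring $(K_2\cup2K_1)$-free graphs}\label{sec:color}

The class of $(K_2\cup2K_1)$-free graphs was already considered by Gy\'arf\'as~\cite{Gya}. We work in the complement, which is diamond-free; the \emph{diamond} is $K_4$ minus an edge. Our task is to cover its vertices with few cliques.

Throughout this section, $H$ is diamond-free and $a$ is a positive integer with $\alpha(H)\le a$. A \emph{line} is a maximal clique of $H$ with at least two vertices. Each neighborhood in $H$ induces a disjoint union of cliques. Hence each edge lies in exactly one line, and
\begin{equation}\label{eq:lines}
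\text{for distinct lines $\ell,\ell'$ through $x$, the sets $\ell\setminus\{x\}$, $\ell'\setminus\{x\}$ are disjoint and no edge joins them.}
\end{equation}
In particular, every vertex lies on at most $a$ lines.

The next proof averages over independent sets with the weights of the hard-core model. Such averaging has been used to find large independent sets by Shearer~\cite{Sh95} and by Davies, Jenssen, Perkins, and Roberts~\cite{DJPR}. Here it selects a cover.

\begin{lemma}\label{lem:exchange}
There are at most $(a+1)^2/4$ lines that cover all but at most $4a^2$ vertices of $H$.
\end{lemma}

\begin{proof}
Let $I$ be an independent set, possibly empty. Call a line \emph{active for $I$} if it contains a vertex $v\in I$ and a vertex $w\ne v$ such that $(I\setminus\{v\})\cup\{w\}$ is independent.

Fix $v\in I$, and choose such a vertex $w$ on every active line through $v$. By \eqref{eq:lines}, the chosen vertices are distinct and, together with $I\setminus\{v\}$, form an independent set. So at most $a+1-|I|$ active lines pass through $v$. The total number of active lines is therefore at most
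\[
|I|\,(a+1-|I|)\le(a+1)^2/4.
\]
Let $U(I)$ be the set of vertices outside $I$ that lie on no active line. Since $ea^2+a\le4a^2$, it suffices to find $I$ with $|U(I)|\le ea^2$.

For a pair $(I,x)$ with $x\in U(I)$, let $J=(I\setminus N(x))\cup\{x\}$, and let $\cL$ be the set of lines through $x$ that meet $I$. Then $J$ is independent and $|I|=|J|-1+|\cL|$.

\begin{claim}\label{cl:code}
The triple $(J,x,\cL)$ determines $I$.
\end{claim}

Let $\ell\in\cL$, and let $v$ be the vertex of $\ell\cap I$. Then $v$ has no neighbor in $J\setminus\{x\}$. Suppose that another vertex $w\in\ell\setminus\{x\}$ has this property. The vertices of $(I\cap N(x))\setminus\{v\}$ lie on other lines through $x$, so they are nonadjacent to $w$ by \eqref{eq:lines}. Hence $(I\setminus\{v\})\cup\{w\}$ is independent and $\ell$ is active, contrary to $x\in U(I)$. Thus $v$ is the unique vertex of $\ell\setminus\{x\}$ with no neighbor in $J\setminus\{x\}$. Adding these vertices, one for each $\ell\in\cL$, to $J\setminus\{x\}$ recovers $I$.\claimdone

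Put $\lambda=1/a$. As at most $a$ lines pass through any vertex, Claim~\ref{cl:code} gives
\[
\sum_I\lambda^{|I|}\,|U(I)|
\le\sum_J\sum_{x\in J}\lambda^{|J|-1}(1+\lambda)^a
\le ea^2\sum_J\lambda^{|J|},
\]
where $I$ and $J$ range over all independent sets. Hence some $I$ has $|U(I)|\le ea^2$.
\end{proof}

The uncovered vertices need only $o(a^2)$ cliques. This follows from the usual random sparsification, as in~\cite{AKS}, and greedy covering. Put $\rho(0)=0$ and
\[
\rho(a)=\frac{a^2\ln\ln(4a)}{\ln(4a)}\qquad(a\ge1).
\]
The ratio $\rho(a)/a$ is increasing for $a\ge1$, and $\rho(1)>1/5$. All implicit constants below are absolute.

\begin{lemma}\label{lem:small}
If $|V(H)|\le4a^2$, then $V(H)$ can be covered by $O(\rho(a))$ cliques.
\end{lemma}

\begin{proof}
Put $\mu=12a^2/(c_0\ln(4a))$, with $c_0$ from Theorem~\ref{thm:aks}. Consider an induced subgraph of $H$ with $n\ge1$ vertices and clique number $k$. We show that $k\ge n/\mu$.

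Each vertex of this subgraph lies on at most $a$ of its lines, so it has at most $nak/2$ edges and at most $nak^2/6$ triangles. Keep each vertex independently with probability $p=1/(k\sqrt a)$. Let $N_1,N_2,N_3$ count the surviving vertices, edges, and triangles. Then
\[
\mathbb E\left[N_1-N_2/\sqrt a-N_3\right]\ge pn-\frac{pn}{2}-\frac{pn}{6}=\frac{pn}{3}.
\]
Take an outcome attaining at least this value, and delete a vertex from each triangle. We obtain a triangle-free induced subgraph with at least $pn/3+N_2/\sqrt a$ vertices and at most $N_2$ edges. Its average degree is at most $2\sqrt a$. Theorem~\ref{thm:aks} gives
\[
a\ge c_0\cdot\frac{pn}{3}\cdot\frac{\ln(2\sqrt a)}{2\sqrt a}=\frac{c_0n\ln(4a)}{12ka},
\]
that is, $k\ge n/\mu$.

Now repeatedly delete a largest clique from $H$. After $\lceil\mu\ln\ln(4a)\rceil$ steps, at most $4a^2/\ln(4a)$ vertices remain. Cover these by singletons. In total we use $O(\rho(a))$ cliques.
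\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Perfect divisions}

Homogeneous sets are handled as in Chudnovsky and Sivaraman~\cite{CSi}. Let $X$ be homogeneous in $G$, and let $G'$ be obtained by deleting all but one vertex $x$ of $X$. For a clique $K$ of $G$, let $K'=K$ if $K\cap X=\emptyset$, and $K'=(K\setminus X)\cup\{x\}$ otherwise. Given perfect sets $A'$ of $G'$ and $A_X$ of $G[X]$, put $A=A'$ if $x\notin A'$, and $A=(A'\setminus\{x\})\cup A_X$ otherwise. Then $A$ is perfect by substitution, and
\begin{equation}\label{eq:lift}
\text{$A$ meets $K$ if $A'$ meets $K'$ and, in case $K\cap X\ne\emptyset$, $A_X$ meets $K\cap X$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find a perfect transversal $A$ of the relevant cliques and put $B=V(G)\setminus A$. Indeed, a heaviest clique through a vertex satisfies (R1), which gives (i). If $h\le g<2h$ and $K$ has maximum $g$-weight, then for every clique $L\ne K$ we have $K\setminus L\ne\emptyset$ and
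\[
h(L\setminus K)\le g(L\setminus K)\le g(K\setminus L)<2h(K\setminus L).
\]
So $K$ satisfies (R2), which gives (ii).

We find $A$ by induction on $|V(G)|$. If $G$ is claw-free, use Theorem~\ref{thm:transfer} and Lemma~\ref{lem:cut}. If $G$ is prime and contains a claw, use Theorem~\ref{thm:prime} and Observation~\ref{obs:perfect}(ii). Otherwise, let $X$ be a homogeneous set, and use the notation above. Define $h'$ on $G'$ by $h'(x)=\omega_h(G[X])$ and $h'=h$ elsewhere. Let $K$ be relevant in $G$. By induction and \eqref{eq:lift}, it is enough to show that $K'$ is relevant for $(G',h')$, and that $K\cap X$ is empty or relevant in $G[X]$.

Given a clique $L'$ of $G'$, form a clique $L$ of $G$ as follows. If $x\in L'$, replace $x$ by $K\cap X$ when this set is nonempty, and by a heaviest clique of $G[X]$ otherwise. If $x\notin L'$, let $L=L'$. In every case,
\[
h'(L'\setminus K')=h(L\setminus K)\quad\text{and}\quad h'(K'\setminus L')\ge h(K\setminus L).
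\]
Moreover, $L'\ne K'$ implies $L\ne K$, and $L$ contains each vertex of $K$ whose image in $G'$ lies in $L'$. So each of (R1) and (R2) passes from $K$ to $K'$.

Suppose that $K\cap X\ne\emptyset$. For every clique $Y$ of $G[X]$, compare $K$ with the clique $(K\setminus X)\cup Y$. This shows that (R2) passes to $K\cap X$, and so does (R1) with $v\in X$. If (R1) holds with $v\notin X$, then $K\cap X$ is a heaviest clique of $G[X]$, and is again relevant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Necessity is clear. The condition on line graphs is inherited by induced subgraphs, so for sufficiency we may use induction and consider only $G$ itself. If $G$ is claw-free, apply Theorem~\ref{thm:transfer} to the family of all maximal cliques. If $G$ is prime and contains a claw, apply Theorem~\ref{thm:prime} and Observation~\ref{obs:perfect}(ii). Otherwise, let $X$ be homogeneous. For a maximal clique $K$ of $G$, the clique $K'$ is maximal in $G'$, and $K\cap X$ is empty or maximal in $G[X]$. Induction and \eqref{eq:lift} finish the proof.
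\end{proof}

\subsection{The chromatic bound}

For $C\ge5$, put $f_C(a)=a^2/4+C\rho(a)$. The ratio $C\rho(a)/a$ is increasing and at least $1$ for $a\ge1$. Hence $f_C$ is increasing on the nonnegative integers, and
\begin{equation}\label{eq:f}
f_C(a)+f_C(b)\le f_C(a+b)\quad(a,b\ge0),\qquad f_C(a-2)+a\le f_C(a)\quad(a\ge2).
\end{equation}

\begin{lemma}\label{lem:blow1}
There is $C_1\ge5$ such that $\chi(G)\le f_{C_1}(\omega(G))$ for every blow-up $G$ of a $(K_2\cup2K_1)$-free graph.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:exchange} and~\ref{lem:small}, applied in the complement, we can choose $C_1\ge5$ so that the bound holds for all $(K_2\cup2K_1)$-free graphs. Let $G$ be a blow-up of such a graph $Q$, put $\omega=\omega(G)$, and use induction on $|V(G)|$. We may assume that the bag of some $v\in V(Q)$ has at least two vertices. In $Q$, the set $M(v)$ induces a complete multipartite graph, so the bags of $M(v)\cup\{v\}$ form a perfect set $A$. Every other vertex is complete to the bag of $v$, so $\omega(G-A)\le\omega-2$. By induction and \eqref{eq:f}, $\chi(G)\le\omega+f_{C_1}(\omega-2)\le f_{C_1}(\omega)$.
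\end{proof}

\begin{lemma}\label{lem:blow2}
There is $C_2\ge5$ such that $\chi(G)\le f_{C_2}(\omega(G))$ for every blow-up $G$ of a prime fork-free graph.
\end{lemma}

\begin{proof}
Let $G$ be a blow-up of the prime fork-free graph $Q$, and put $\omega=\omega(G)$. Note that $R(3,\omega+1)=O(\rho(\omega))$, and that blow-ups preserve claw-freeness. If $Q$ is claw-free, then $\chi(G)\le R(3,\omega)$.

Otherwise, take $W_1,\ldots,W_m\subseteq V(Q)$ from Theorem~\ref{thm:prime}. Let $G_i$ be the subgraph induced by the bags of $W_i$, and let $K_i$ be a largest clique of $G_i$. By Theorem~\ref{thm:prime}(iii) and Theorem~\ref{thm:2omega}, $\chi(G_i)\le2|K_i|$. By Theorem~\ref{thm:prime}(ii), $\bigcup_iK_i$ contains no triad, so $\sum_i|K_i|<R(3,\omega+1)$. Lemma~\ref{lem:blow1} applies to the rest of $G$. Therefore
\[
\chi(G)\le f_{C_1}(\omega)+2R(3,\omega+1)\le f_{C_2}(\omega)
\]
for a large enough absolute constant $C_2$.
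\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Put $f=f_{C_2}$. We prove $\chi(G)\le f(\omega)$ by induction on $|V(G)|$. This is clear if $|V(G)|\le1$. If $G$ or its complement is disconnected, it follows from induction and \eqref{eq:f}. Otherwise, by Gallai's modular decomposition theorem~\cite{Gal}, $G$ arises from a prime graph $Q$ on at least four vertices by substitution, with bags $X_v$ for $v\in V(Q)$. The graph $Q$ is fork-free. If all bags are cliques, use Lemma~\ref{lem:blow2}.

Among the bags that are not cliques, choose $X_v$ with $t=\omega(G[X_v])$ maximum. If $t=1$, then two vertices of $X_v$ are nonadjacent and have the same neighbors. Deleting one of them does not change $\chi$, and induction applies. So assume that $t\ge2$.

Apply Observation~\ref{obs:fork}, which needs only fork-freeness, to two nonadjacent vertices of $X_v$. It shows that no vertex of $Q$ is mixed on a component of $Q[M(v)]$. Since $Q$ is prime, $S=M(v)\cup\{v\}$ is an independent set of $Q$. Put $A=\bigcup_{u\in S}X_u$. There are no edges between distinct bags in $A$, and each of them is a clique or has clique number at most $t$. By induction, $\chi(G[A])\le\max\{\omega,f(t)\}$. Every vertex outside $A$ is complete to $X_v$, so $\omega(G-A)\le\omega-t$. Induction and \eqref{eq:f} give
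\[
\chi(G)\le f(\omega-t)+\max\{\omega,f(t)\}\le f(\omega).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

Two natural strengthenings of Theorem~\ref{thm:main} are false. The first example uses the Ramsey argument familiar from clique-colorings of line graphs~\cite{BGGPS}.

\begin{proposition}\label{prop:limits}
The following statements hold.
\begin{enumerate}
\item No perfect set meets all maximal cliques of the line graph $L(K_9)$. The factor $2$ in Theorem~\ref{thm:main}\textup{(ii)} cannot be replaced by a number greater than $6$.
\item For every $\varepsilon\in(0,1)$, there is a weighted fork-free graph $G$ in which no perfect set meets all maximal cliques of weight greater than $(1-\varepsilon)\omega_h(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A perfect set of $L(K_9)$ contains no edge set of a $5$-cycle of $K_9$. Since $R(C_5,K_3)=9$~\cite{ChS}, it misses the edge set of a triangle, which is a maximal clique. Let $h=1$, and let $g$ be $6$ on this triangle and $1$ elsewhere. The triangle has $g$-weight $18$, and no clique is heavier.

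(ii) Suppose that the statement fails for some $\varepsilon$, and let $H$ be any nonempty graph without a triad. For each $s\in V(H)$, add a copy $X_s$ of $L(K_9)$ joined to all vertices outside $X_s$ except $s$. Call the result $G$. An induced fork cannot lie inside one $X_s$. The only homogeneous set of a fork consists of two leaves, and they have two common nonneighbors. So a fork meets each $X_s$ in at most one vertex. But such a vertex set contains no triad. Thus $G$ is fork-free.

Give each vertex of $H$ weight $1$, and give the new vertices total weight $\varepsilon/2$. Let $A$ be a perfect set meeting all maximal cliques of weight greater than $(1-\varepsilon)\omega_h(G)$. By (i), $A$ misses a maximal clique $T_s$ of each $X_s$. For any clique $K$ of $H-A$, the set $K\cup\bigcup_{s\in V(H)\setminus K}T_s$ is a maximal clique of $G$ missing $A$. Hence
\[
\omega(H-A)\le(1-\varepsilon)(\omega(H)+\varepsilon/2)\le(1-\varepsilon/2)\,\omega(H).
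\]
Iterating gives $\chi(H)\le2\omega(H)/\varepsilon$, and so $|V(H)|\le4\omega(H)/\varepsilon$. This contradicts the superlinear growth of $R(3,t)$~\cite{Kim}.
\end{proof}

Thus the best factor in Theorem~\ref{thm:main}(ii) lies between $2$ and $6$. We have not determined it, nor have we shown that the constant $1/4$ in Theorem~\ref{thm:chi} is optimal. For small clique numbers, the values $R(3,t)=6,9,14,18$ for $t=3,4,5,6$ give graphs without triads that have $\omega=2,3,4,5$ and $\chi\ge3,4,7,9$, respectively. The following bound would therefore be tight for all $\omega\le5$.

\begin{question}
Does every fork-free graph $G$ satisfy $\chi(G)\le\lceil(\omega(G)+1)^2/4\rceil$?
\end{question}

\end{document}
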